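# Lepton pair production in muon-nucleus scattering beyond the tree level

Claude

*Autonomous unpublished manuscript*

## Abstract

The process $\mu X\to\mu X e^+e^-$ on a nucleus $X$ is the largest background of the MUonE experiment, and its existing simulation is at tree level. We derive the next-to-leading order electronic corrections to the distribution of the muon angle and energy, for momentum transfers well above the electron mass. The result is complete when the energy transfer is well above that of an elastic muon-electron event. For smaller energy transfers, the dependence on the momentum transfer is fully determined. At the points studied, the corrections are 1.2–1.5%. We also obtain a closed formula for the events in which one lepton is too soft to be detected, which mimic the signal. On carbon, they alone give a background-to-signal ratio of $1.3\times10^{-3}$ at the smallest accepted muon angle, above the published estimate.

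## 1. Introduction

The hadronic vacuum polarisation limits the accuracy of the Standard Model prediction for the muon anomalous magnetic moment. MUonE plans to extract it from the elastic scattering of 160 GeV muons on the electrons of a beryllium or carbon target [1]. The shape of the elastic cross section has to be controlled to 10 ppm [2].

Pair production on the nuclei imitates the signal whenever one lepton is lost. Abbiendi et al. [3] calculated this process at tree level with exact angular dependence and implemented it in the Mesmer generator. They found a background-to-signal ratio between a few $10^{-4}$ and $10^{-3}$. They also pointed out the need for QED corrections, which they expected at the few per cent level and left open.

Other studies have added nuclear recoil and break-up [4] and multiple Coulomb exchange [5,6], most recently for muon pairs [7]. Radiative corrections are known for pair production by a real photon [8]. We are not aware of a next-to-leading order (NLO) result for the muon distribution.

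In this article, we derive such a result analytically. We also calculate the part of the two-track background that is due to the energy threshold of the detector, together with the NLO correction to its shape. Its normalisation turns out to be larger than reported in [3].

Section 2 contains the calculation. Section 3 applies it to MUonE and compares it with [3]. The results and their limits are summarised in Section 4.

## 2. The calculation

We consider
$$\mu^\pm X\to\mu^\pm X\,e^+e^-(\gamma)$$
at order $Z^2$, with the nucleus treated as a static field. The muon has energy $E$, loses $\omega=yE$ and is deflected by $\vartheta_\mu$. With $m=m_e$, we define
$$Q^2=(1-y)E^2\vartheta_\mu^2+\frac{m_\mu^2y^2}{1-y},\qquad \kappa=\frac{Q^2}{2\omega},\qquad L=\ln\frac{Q^2}{m^2},\qquad\lambda=\ln\frac{m^2}{\kappa^2}. \tag{1}$$
Elastic muon-electron events have $\kappa=m$. We also write $a=\alpha/\pi$, $\bar x=1-x$ and $\zeta_n=\zeta(n)$. Powers of $m/Q$ and $\kappa/Q$ are neglected.

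The contributions separate into gauge-invariant classes according to the power of the muon charge. Odd powers vanish by Furry's theorem for observables symmetric in $e^+$ and $e^-$. We calculate the quadratic class. It contains the peripheral diagrams, all photonic corrections to the electron line, and the electron vacuum polarisation. The remaining classes require the muon to be accelerated, and vanish for $m_\mu\to\infty$ at fixed velocity.

The quadratic class has the one-photon-exchange form [9]
$$\frac{d\sigma}{dQ^2dy}=\frac{4\pi\alpha^2\mathcal N}{yQ^4}\Big[1+\tfrac23a\,\Pi(Q^2)\Big]\left[(1-y)\mathcal F_2+\Big(\frac{y^2}{2}-\frac{m_\mu^2y^2}{Q^2}\Big)\mathcal F_T\right]. \tag{2}$$
Here $\mathcal N=2Z^2\alpha^2/3\pi^2$, and $\mathcal N\mathcal F_i$ are the structure functions of the nuclear field, with $\mathcal F_2=\mathcal F_T+\mathcal F_L$.

The vacuum polarisation is $\Pi(t)=t\int ds\,R(s)/[s(s+t)]$, where $R$ is the Källén–Sabry spectral function [10], normalised to $1+\frac34a$ at large $s$. For $t\gg m^2$ it tends to
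$$\Pi_\infty(t)=\big(1+\tfrac34a\big)\ln\frac{t}{m^2}-\tfrac53+a\big(3\zeta_3-\tfrac58\big). \tag{3}$$

### 2.1 Tree level and two-track events

Let $z$ be the energy fraction of one lepton and $\epsilon^2=m^2+z\bar zQ^2$. For a point charge and two ultrarelativistic leptons, the Born result of [5] reads
$$\frac{d\mathcal F_T}{dz}=\frac{Q^2}{4}\left[\frac{2P(z)}{\epsilon^2}+\frac{m^2}{\epsilon^4}\right]\ell_z,\qquad \frac{d\mathcal F_L}{dz}=\frac{Q^4z^2\bar z^2}{\epsilon^4}\,\ell_z, \tag{4}$$
with $P(z)=z^2+\bar z^2$ and $\ell_z=\ln(4\omega^2z^2\bar z^2/\epsilon^2)-1$.

Eq. (4) can be integrated over all $z$ only if $\kappa\ll m$. Otherwise, slow leptons contribute. They arise at transverse momenta much smaller than $Q$, where $\mathcal F_2$ counts the leptons in the nuclear field.

A lepton with light-cone momentum $\kappa$ comes from a Coulomb photon with longitudinal momentum $\kappa/x$ and virtuality $t=q_\perp^2+\kappa^2/x^2$. The transverse and longitudinal photon fluxes are proportional to $q_\perp^2/t^2$ and $1/t$ [9]. With $\eta^2=m^2+x\bar xt$, this region gives
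$$\frac32\int_0^1dx\int dq_\perp^2\int dl^2\;\frac{(q_\perp^2/t^2)\,[P(x)\,l^2+m^2]+4x^2\bar x^2}{(l^2+\eta^2)^2}, \tag{5}$$
where $l$ is the relative transverse momentum of the pair.

After the $l$ integration, the square bracket gives its value at $t=0$ plus
$$g(t)=-P\ln(\eta^2/m^2)+m^2/\eta^2-1 .$$
The value at $t=0$ produces a term linear in $\lambda$, which is already contained in Eq. (4). The rest differs from its $\kappa\to0$ limit by
$$D=-\frac32\int_0^1dx\left\{\int_0^{\kappa^2/x^2}dt\left[\frac{g}{t}+\frac{4x^2\bar x^2}{\eta^2}\right]+\frac{\kappa^2}{x^2}\int_{\kappa^2/x^2}^\infty dt\,\frac{g}{t^2}\right\}.$$
With $\rho=\bar x\kappa^2/(xm^2)$, this is
$$D(\kappa)=\frac32\int_0^1dx\Big[-P\,\mathrm{Li}_2(-\rho)+(3P-1)\ln(1+\rho)+(1+P)\,\rho\ln(1+1/\rho)\Big]. \tag{6}$$
The function $D$ vanishes as $\frac32(\kappa/m)^2\lambda^2$ for small $\kappa$, and $D(m)=4\zeta_2-\frac43$.

Adding $D$ to the integral of Eq. (4), we find for all $\kappa\ll Q$
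$$\mathcal F_2^{(0)}=\tfrac12L^2+\big(L+\tfrac12\big)\lambda-L-1-3\zeta_2+D(\kappa),\qquad \mathcal F_L^{(0)}=L+\lambda-3. \tag{7}$$
For $\kappa\gg m$, Eq. (6) gives $D\to\frac12\lambda^2-\frac32\lambda+3+2\zeta_2$. The electron mass then drops out of Eq. (7), as it must.

We now require one lepton to have energy below a threshold $E_0$, with $m,\kappa\ll E_0\ll\omega$. Events with both leptons above the threshold are described by Eq. (4). Subtracting them from Eq. (7) leaves $D$ and the two end-point regions of Eq. (4). With $v=zQ^2/m^2$,
$$\mathcal F^<=\frac12\int_0^{2\kappa E_0/m^2}dv\left[\frac{2}{1+v}+\frac1{(1+v)^2}\right]\left[\lambda-1+\ln\frac{v^2}{1+v}\right]+D .$$
For $2\kappa E_0\gg m^2$, this becomes
$$\boxed{\;\mathcal F^<(\kappa)=\tfrac12\tau^2+(\lambda-1)\tau+\tfrac12\lambda-1-2\zeta_2+D(\kappa),\qquad\tau=\ln\frac{2\kappa E_0}{m^2}\;} \tag{8}$$
It replaces both $\mathcal F_2$ and $\mathcal F_T$ in Eq. (2).

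Eq. (8) does not depend on $Q$. These events are elastic collisions of the muon with a lepton of the nuclear field, in which $\kappa$ plays the role of the target mass. The nucleus receives momenta of order $\sqrt{2\kappa E_0}$ or less, which is 14 MeV for $\kappa=m$ and $E_0=0.2$ GeV. The nuclear form factor is therefore almost irrelevant for them.

### 2.2 Structure of the NLO corrections

We first take $\kappa\ll m$ and sum over all leptonic final states. Two overlapping descriptions then cover the whole range of the transverse momentum $q$ given to the nucleus.

- For $q\ll m$, the Coulomb photon is quasi-real. Its flux multiplies the QED structure functions of a real photon, which we write as $F_i^\gamma=\frac23a\,xf_i(x)$.
- For $q\gg\kappa$, the longitudinal momentum transfer can be neglected. The pair crosses the field at fixed transverse separation $r$ [11].

In the second region, radiated photons do not scatter, and at NLO there is only one pair. The cross section is the average of
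$$\int d^2q\,\frac{8Z^2\alpha^2G^2(q)}{q^4}\,[1-J_0(qr)]$$
over the probability $dP_i$ of the pair in the virtual photon. Here $G$ is the nuclear form factor. We define the impact factor
$$\phi_i(q^2)=\frac{3Q^2}{a\,q^2}\int dP_i\,[1-J_0(qr)] . \tag{9}$$
In the overlap of the two regions, $\phi_i(0)=\int_0^1dx\,f_i(x)$. Adding them, the separation scale cancels and
$$\mathcal F_i=\int_0^1dx\,f_i(x)\left[\ln\frac{m^2}{\kappa^2/x^2+\Lambda^2}-1\right]+\int_0^\infty\frac{dq^2}{q^2}\Big\{G^2\big[1+\tfrac23a\,\Pi(q^2)\big]\phi_i(q^2)-\Theta(m^2-q^2)\,\phi_i(0)\Big\}. \tag{10}$$
The parameter $\Lambda\ll m$ is the inverse atomic screening radius, for a Yukawa-screened field.

The functions $f_i$ are the abelian parts of known two-loop results [12,13]. It remains to find $\phi_i$ at NLO.

### 2.3 The impact factor for massless electrons

The NLO photon impact factor has been studied in QCD [14,15]. Ref. [15] gives it as multi-dimensional integrals. The abelian term of [14] is the constant $1+\frac34a$. We cannot use that constant, since it does not generate the logarithm in $\mathcal F_L$ required by collinear factorisation (see also [16]). We therefore derive the required term here.

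The derivation uses the conformal correspondence between high-energy scattering and timelike decays [17], in the form of a hyperradial separation of variables [18]. For $m=0$, and without closed loops in the photon propagators, QED is conformally invariant.

On the light front, let the constituents have momentum fractions $z_j$ and transverse positions $\mathbf x_j$, measured from their centre of momentum. The squared-mass operator, the operator $X^2=\sum_jz_j\mathbf x_j^2$ and the dilatation close an $sl(2,\mathbb R)$ algebra. In an irreducible representation, the squared mass acts as $-\partial_X^2-X^{-1}\partial_X+\nu^2/X^2$.

The states $|s,i\rangle$ of mass $\sqrt s$, created by the current with a given helicity, span one such representation. The index $\nu$ is fixed by the dimension of the current, which is not renormalised. It therefore keeps its Born value, $\nu=1$ for $i=T$ and $\nu=0$ for $i=L$. With the normalisation $\delta(s-s')$, each state is $J_\nu(\sqrt sX)/\sqrt2$ times an $s$-independent vector that describes its shape.

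First-order perturbation theory in the coupling to the virtual photon gives
$$|\psi_T\rangle=\int ds\sqrt{\frac{aR}{3}}\frac{\sqrt s}{s+Q^2}\,|s,T\rangle,\qquad |\psi_L\rangle=\int ds\sqrt{\frac{aR}{3}}\frac{Q}{s+Q^2}\,|s,L\rangle . \tag{11}$$
For $m=0$, $R$ is constant and the integrals over $s$ give $K_\nu(QX)$.

The distribution of the shape variable $w=r^2/X^2$ depends only on the shape vector. It can therefore be read off at late times, when $\mathbf x_j\propto\mathbf p_j/z_j$ and $w=(p_1+p_2)^2/(z_1z_2s)$. The labels 1 and 2 denote the leptons. Hence
$$dP_i=\frac a3\,Q^2K_\nu^2(QX)\,dX^2\;\frac{d\Gamma_i}{\Gamma_0}, \tag{12}$$
where $d\Gamma_i$ is the decay distribution of a timelike photon and $\Gamma_0$ is its Born width. The same Bessel functions occur in the explicit three-particle wave functions of [15].

Let $\bar\gamma=1-\gamma$ and $p=\gamma\bar\gamma$. Inserting the Mellin representation of $1-J_0$ in Eq. (9), with $0<\mathrm{Re}\,\gamma<1$, and integrating over $X$ gives
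$$\phi_i^{m=0}=\int\frac{d\gamma}{2\pi i}\Big(\frac{Q^2}{q^2}\Big)^{\bar\gamma}\tilde\phi_i,\qquad
\tilde\phi_i=\frac{\Gamma(\bar\gamma)\Gamma(1+\gamma)\Gamma(1+\gamma+\nu)\Gamma(1+\gamma-\nu)}{\gamma\,\Gamma(2+2\gamma)}\,\langle w^\gamma\rangle_i , \tag{13}$$
where $\langle w^\gamma\rangle_i=\int w^\gamma\,d\Gamma_i/\Gamma_0$.

In the decay frame, define $c_j=\cos^2(\vartheta_j/2)$ for the polar angles and $1/(1+u)=\sin^2(\vartheta_{12}/2)$ for the opening angle. Then $w=1/[(1+u)c_1c_2]$ depends on the lepton directions only, so it is infrared and collinear safe.

The three-body decay is given by [19]
$$\frac{d\Gamma_i}{\Gamma_0}=\frac a2\,\frac{x_1^2W_i(c_1)+x_2^2W_i(c_2)}{\bar x_1\bar x_2}\,dx_1dx_2,\qquad W_T=\tfrac32(c^2+\bar c^2),\quad W_L=6c\bar c,$$
averaged over orientations, with $x_j=2E_j/\sqrt s$. The two terms contribute equally. Using $x_2=\bar x_1(1+u)/(u+\bar x_1)$ and integrating over $x_1$, the measure becomes $a\,S(u)W_i(c_1)\,du/u$, where
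$$S(u)=\int_0^1\frac{x^2dx}{u+\bar x}=(1+u)^2\ln(1+1/u)-u-\tfrac32 .$$
This is the kernel of the charge-charge correlation [20].

The standard angular integral [21] gives the orientation average
$$\overline{c_1^{\,k}w^\gamma}=B(k+\bar\gamma,\bar\gamma)\,{}_2F_1(k+\bar\gamma,\gamma;1;-u),$$
where $B$ is Euler's beta function. Set $\mathcal P(u)={}_2F_1(\bar\gamma,\gamma;1;-u)$, which is a Legendre function of $1+2u$. The operator $1+u\partial_u/b$ raises a hypergeometric parameter $b$ by one. Applying it for $k=1,2$, we find that the average of $W_iw^\gamma$ equals its Born value times
$$\big[1+\eta_i(u\partial_u)^2\big]\mathcal P,\qquad\eta_T=\frac1{\bar\gamma(2-\gamma)},\quad\eta_L=-\frac1{\bar\gamma^2}.$$

The virtual correction lies at $u=0$ and has the Born angular dependence. It is thus fixed by the total width $\Gamma_0(1+\frac34a)$. The relative correction to $\langle w^\gamma\rangle_i$ is $a\delta_i$, with
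$$\delta_i=\frac34+\int_0^\infty\frac{du}{u}\,S(u)\Big[\mathcal P-1+\eta_i(u\partial_u)^2\mathcal P\Big]. \tag{14}$$

To evaluate it, let $\ell=\ln(1+1/u)$ and $\mathcal Q_1=(u+\frac12)\ell-1$. One checks that
$$\frac{S}{u}=\frac\ell u+\mathcal Q_1+\frac32\Big(\ell-\frac1u\Big),\qquad(u\partial_u)^2S=4u\,\mathcal Q_1 .$$
Legendre's equation gives $\int du\,\ell\,\mathcal P=1/p$ and $\int du\,\mathcal Q_1\mathcal P=1/(4+2p)$. We also need
$$\int_0^\infty du\,u^{v-1}\mathcal P=\frac{\Gamma(v)\Gamma(\gamma-v)\Gamma(\bar\gamma-v)}{\Gamma(1-v)\Gamma(\gamma)\Gamma(\bar\gamma)} .$$
With $\chi=2\psi(1)-\psi(\gamma)-\psi(\bar\gamma)$, the three integrals are
$$\int du\,\mathcal Q_1(\mathcal P-1)=-\frac{p}{4(2+p)},\qquad\int du\Big(\ell-\frac1u\Big)(\mathcal P-1)=\frac1p-\chi-1,$$
$$\int\frac{du}{u}\,\ell\,(\mathcal P-1)=\frac12\left[\frac{\pi^2}{\sin^2\pi\gamma}-\chi^2-2\zeta_2\right].$$
The second follows on inserting $u^v$ and letting $v\to0$. By Parseval's formula, the third equals
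$$\int\frac{dv}{2\pi i}\frac{\Gamma(v)^3\,\Gamma(\gamma-v)\Gamma(\bar\gamma-v)}{\Gamma(1+v)\Gamma(\gamma)\Gamma(\bar\gamma)},\qquad-1<\mathrm{Re}\,v<0 .$$
On a contour just to the right of $v=0$, Barnes' second lemma gives $\pi^2/\sin^2\pi\gamma$. From this we subtract the residue at $v=0$, which is $\frac12(\chi^2+2\zeta_2+\pi^2/\sin^2\pi\gamma)$.

Integrating the last term of Eq. (14) by parts twice, we arrive at
$$\tilde\phi_T=\frac{2+p}{2}\,h\,(1+a\delta_T),\qquad\tilde\phi_L=p\,h\,(1+a\delta_L),\qquad h=\frac{3\pi^2\cos\pi\gamma}{(1-2\gamma)(3+4p)\sin^2\pi\gamma},$$
$$\delta_i=\frac{\pi^2}{2\sin^2\pi\gamma}-\frac{\chi^2}{2}-\zeta_2+\frac32\Big(\frac1p-\chi\Big)-\frac34-\Big(\frac14+\eta_i\Big)\frac{p}{2+p}. \tag{15}$$

Near $\bar\gamma=0$, we write $\tilde\phi_i=A_i/\bar\gamma^2+B_i/\bar\gamma+C_i+\dots$, so that $\phi_i^{m=0}\to A_i\ln(Q^2/q^2)+B_i$ for $q\ll Q$. The coefficients are
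$$A_2=1+\tfrac34a,\quad B_2=\tfrac{13}{6}+a\big(\tfrac{11}4-2\zeta_3\big),\quad C_2=\tfrac{71}{18}-\zeta_2+a\big(\tfrac{47}6-\tfrac34\zeta_2-\tfrac{22}3\zeta_3+3\zeta_4\big),$$
$$A_L=\tfrac12a,\qquad B_L=1-\tfrac16a,\qquad C_L=-\tfrac13+a\big(\tfrac{35}9-\tfrac12\zeta_2-2\zeta_3\big). \tag{16}$$

### 2.4 Electron mass effects

At leading power, the mass matters only for $q\ll Q$, where collinear factorisation applies. The sum over the final invariant mass selects first moments. The mass thus enters through the number of pairs in the Coulomb photon, multiplied by the first moment $c_i$ of the lepton coefficient function. One has $c_2=1$ by the Adler sum rule, and $c_L=a/2$.

The number of pairs follows from Eq. (11), applied to the Coulomb photon with the massive $R(s)$. Its transverse and longitudinal fluxes are equal for $q\gg\kappa$. The sum of the two norms is
$$\frac a3\int ds\,R(s)\,\frac{s+q^2}{(s+q^2)^2}=\frac a3\int\frac{ds\,R(s)}{s+q^2}.$$
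The massive and massless integrals differ by $\Pi_\infty(q^2)-\Pi(q^2)$. Therefore, for all $q$,
$$\phi_i(q^2)=\phi_i^{m=0}(q^2)+c_i\big[\Pi_\infty(q^2)-\Pi(q^2)\big]. \tag{17}$$
In particular,
$$\phi_2(0)=\big(1+\tfrac34a\big)L+\tfrac12+a\big(\tfrac{17}8+\zeta_3\big),\qquad\phi_L(0)=1+a\big(\tfrac12L-1\big). \tag{18}$$

Eqs. (2), (10), (15) and (17) give the complete NLO cross section of this class for $\kappa\ll m$, with an arbitrary form factor.

Eq. (18) provides an independent test, because it must equal $\int dx\,f_i$. The non-logarithmic $O(a)$ term of $f_2$ is $\frac3{16}(c^{(2)}_{2,g}+A^{(2)}_{Qg})$, and that of $f_L$ is $\frac3{16}c^{(2)}_{L,g}$. These are the two-loop coefficient functions [12] and the massive operator matrix element [13], taken as coefficients of $C_F(\alpha_s/4\pi)^2$ for one flavour with $T_F=\frac12$. Their moments are listed in Tab. 1.

| | $c^{(2)}_{2,g}$ | $A^{(2)}_{Qg}$ | $c^{(2)}_{L,g}$ |
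|---|---|---|---|
| $\int dx$ | 2.744 | 15 | $-16/3$ |
| $\int dx\,\ln x$ | $-22.19$ | $-9.705$ | $-3.749$ |

*Table 1: Moments of the abelian, non-logarithmic two-loop functions of [12,13].*

The first row gives $\frac3{16}(17.744)=3.327$ and $\frac{3}{16}(-\frac{16}3)=-1$. Both agree with Eq. (18), where $\frac{17}8+\zeta_3=3.327$.

### 2.5 The NLO structure functions

We now evaluate Eq. (10) for $G=1$ and $\Lambda=0$. Its first term requires $f_i'=\int dx\,f_i\ln x$.

The $O(a)$ logarithms of $f_2$ are
$$\tfrac34a\big[\tfrac12L^2\,P_{ee}\otimes P+L\,(P^{(1)}+c_e\otimes P)\big].$$
Here $P_{ee}$ is the lepton splitting function, $P^{(1)}$ is the NLO photon-to-lepton splitting function, and $c_e$ is the one-loop coefficient function, all normalised to powers of $\alpha/2\pi$. Their $\ln x$ moments are $\frac54-2\zeta_2$, $\frac{13}{12}-\frac23\zeta_2-\frac43\zeta_3$ and $3\zeta_2-2\zeta_3-\frac{17}4$, respectively. The logarithm of $f_L$ is $\frac34aL\,(2x)\otimes P$. With Tab. 1,
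$$f_2'=-\tfrac{13}{12}L-\tfrac23-\zeta_2+a\Big[\big(\tfrac5{16}-\tfrac12\zeta_2\big)L^2+\big(\zeta_2-2\zeta_3-\tfrac{21}{16}\big)L-5.98\Big],$$
$$f_L'=-\tfrac56-a\big(\tfrac{19}{24}L+0.70\big).$$

We split the second term of Eq. (10) at a scale between $m$ and $Q$. The upper part is a residue at $\bar\gamma=0$. The lower part involves $\int_0^t\Pi\,dt'/t'$, whose non-logarithmic term at large $t$ is $k=\frac{28}9-6.8\,a$. Hence
$$\mathcal F_i=\phi_i(0)(\lambda-1)+2f_i'+\tfrac12A_iL^2+B_iL+C_i-c_ik+a\mathcal F_i^{\rm vp},$$
where $\mathcal F_i^{\rm vp}=\frac23\int\Pi\,\phi_i\,dq^2/q^2$. At order $a^0$ this reproduces Eq. (7) with $D=0$, by a different route.

Writing $\mathcal F_i=\mathcal F_i^{(0)}+a(\mathcal F_i^{\rm ph}+\mathcal F_i^{\rm vp})$, the photonic corrections are
$$\boxed{\begin{aligned}\mathcal F_2^{\rm ph}&=(1-\zeta_2)L^2+\big(\tfrac34L+\tfrac{17}8+\zeta_3\big)\lambda+\big(2\zeta_2-6\zeta_3-\tfrac58\big)L-7.4,\\ \mathcal F_L^{\rm ph}&=\tfrac14L^2+\big(\tfrac12L-1\big)\lambda-\tfrac94L-1.3 .\end{aligned}} \tag{19}$$
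The same splitting applies to the vacuum polarisation term. It requires one more Laurent coefficient and the one-loop integral $\int_0^t\Pi^2dt'/t'\to\frac13\Pi_\infty^3+2.6$. With $\hat L=L-\frac53$,
$$\mathcal F_2^{\rm vp}=\tfrac19\hat L^3+\tfrac{13}{18}\hat L^2+\big(\tfrac{34}9-\tfrac23\zeta_2\big)\hat L+4.1,\qquad\mathcal F_L^{\rm vp}=\tfrac13\hat L^2-\tfrac29\hat L+2.6 . \tag{20}$$

For $\kappa\gtrsim m$, the vacuum polarisation is included by dressing the nuclear photon in the tree-level integrals. In the photonic part, only the lepton distribution changes, by $D$ at lowest order. Its evolution is fixed by
$$(P_{ee}\otimes D)(\kappa)=\int_0^1dz\,\frac{1+z^2}{1-z}\,\big[D(\kappa/z)-D(\kappa)\big].$$
Eq. (19) is therefore extended to all $\kappa\ll Q$ by
$$\mathcal F_2^{\rm ph}\to\mathcal F_2^{\rm ph}+\tfrac12L\,P_{ee}\otimes D+D_1(\kappa),\qquad\mathcal F_L^{\rm ph}\to\mathcal F_L^{\rm ph}+\int_0^1dz\,z\,D(\kappa/z). \tag{21}$$
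We have not calculated $D_1$. It is independent of $Q$ and vanishes for $\kappa\ll m$. As a check, for $\kappa\gg m$ the logarithms in $\mathcal F_L^{\rm ph}$ combine into $\frac14(L+\lambda)^2-\frac94(L+\lambda)$, which is independent of $m$.

The two-track function $\mathcal F^<$ is a fracture function, since the soft lepton belongs to the target region. For $2\kappa E_0\ll Q^2$ it obeys the homogeneous evolution equation [22]. Its NLO form is thus
$$\mathcal F_2^<=\mathcal F^<+a\Big[\tfrac12L\,P_{ee}\otimes\mathcal F^<+H(\kappa)\Big],\qquad\mathcal F_L^<=a\int_0^1dz\,z\,\mathcal F^<(\kappa/z). \tag{22}$$
The function $H$ depends on $E_0$ but not on $Q$, and is also not calculated. Eqs. (21) and (22) nevertheless fix the entire NLO dependence on $Q^2$ at fixed $\kappa$, in particular on the elastic line $\kappa=m$.

## 3. Numerical results

The numbers below are hand evaluations of the formulae of Section 2, with Simpson's rule for the remaining integrals. No event generator was run. We take $E=160$ GeV and a point-like, unscreened carbon nucleus.

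### 3.1 Event selection criteria

The basic acceptance of [3] requires $0.2<\vartheta_\mu<4.84$ mrad and a muon energy above 10.23 GeV. An electron or positron is detected if $\vartheta_e<32$ mrad and its energy exceeds $E_0=0.2$ GeV.

In the events of Eq. (8), the hard lepton has $\vartheta_e\simeq\vartheta_\mu/y$. We require $\vartheta_\mu/y<25.6$ mrad to keep it inside the acceptance.

These events are only part of the two-track sample. We omit those in which the second lepton is lost at a large angle, as well as the diagrams in which the pair is radiated by the muon. Both add positive contributions at tree level, because the interference vanishes for these cuts. Our two-track figures are therefore lower estimates. We assess their accuracy at about 10%, from power corrections and the treatment of the acceptance edge.

### 3.2 Total cross section

As a check of the normalisation, we integrate Eqs. (2) and (7) over all muon angles. For $\omega>10$ GeV and $\omega>20$ GeV we obtain 12.4 μb and 2.67 μb. Table 1 of [3], which includes all tree-level diagrams, gives 12.08 μb and 2.74 μb. The two calculations agree within 3%.

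### 3.3 The two-track background

For $\vartheta_\mu\le0.4$ mrad, the Born signal per electron is $d\sigma/d\vartheta_\mu^2=4\pi\alpha^2/(E^2\vartheta_\mu^4)$ to within 3%. The background-to-signal ratio is then
$$R_{bs}=\frac{\mathcal N}{Z}\int\frac{dy}{y}\,\mathcal W\,\mathcal F^<,\qquad\mathcal W=(1-y)\frac{(E\vartheta_\mu)^4}{Q^4}\Big(1-y+\frac{y^2}2-\frac{m_\mu^2y^2}{Q^2}\Big), \tag{23}$$
with $\mathcal N/Z=2.16\times10^{-5}$. The integrand is shown in Tab. 2.

| $\omega$ [GeV] | 1.25 | 2.5 | 5 | 10 | 20 | 40 |
|---|---|---|---|---|---|---|
| $\kappa$ [MeV] | 0.407 | 0.202 | 0.100 | 0.050 | 0.027 | 0.021 |
| $\mathcal W$ | 1.00 | 0.99 | 0.97 | 0.87 | 0.55 | 0.10 |
| $\mathcal F^<$ | 17.5 | 20.2 | 22.4 | 23.7 | 23.9 | 23.7 |
| $\mathcal F_2^{(0)}$ | 28.3 | 38.4 | 49.4 | 60.9 | 72.4 | 83.0 |

*Table 2: Tree-level quantities at $\vartheta_\mu=0.2$ mrad.*

The integral is about 60 at $\vartheta_\mu=0.2$ mrad and 54 at 0.4 mrad. This gives $R_{bs}=1.3\times10^{-3}$ and $1.2\times10^{-3}$, respectively. In the window $0.2<\vartheta_\mu<0.4$ mrad, the cross sections are
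$$\sigma(\text{one lepton below }E_0)\simeq1.4\ \mu\text{b},\qquad\sigma(\text{all pairs})\simeq3.5\ \mu\text{b}. \tag{24}$$

Table 2 of [3] quotes 1.10 μb for the whole basic acceptance. Both numbers in Eq. (24) are larger, although they refer to a smaller region. The disagreement thus holds whether or not that entry includes three-track events. Our ratios also lie above the range quoted in [3].

The agreement in Section 3.2 excludes an overall normalisation error in our formulae. Our comparison uses the selection as it is written in [3], and we have not identified the origin of the difference.

For these events $\vartheta_e\vartheta_\mu\simeq2\kappa/E$. At small muon angles, the elasticity cut $\delta<0.2$ mrad of [3] therefore selects $|m/\kappa-1|<0.2\ \text{mrad}/\vartheta_\mu$. At $\vartheta_\mu=0.4$ mrad it leaves $R_{bs}\simeq4\times10^{-4}$, a reduction by only a factor of three. The acoplanarity cut of 400 mrad has little further effect, since the transverse imbalance is typically below 14 MeV, against a muon transverse momentum of 64 MeV.

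### 3.4 Numerical impact of the QED corrections

Tab. 3 shows the relative corrections to Eq. (2) at four points with $\kappa\ll m$.

| $\vartheta_\mu$ [mrad] | $\omega$ [GeV] | $\kappa/m$ | photonic | $\Pi(q^2)$ | $\Pi(Q^2)$ | total |
|---|---|---|---|---|---|---|
| 0.2 | 10 | 0.098 | −0.17 | 0.33 | 1.02 | 1.18 |
| 0.2 | 20 | 0.054 | −0.10 | 0.28 | 1.03 | 1.22 |
| 0.2 | 40 | 0.042 | −0.03 | 0.29 | 1.10 | 1.36 |
| 0.4 | 40 | 0.098 | −0.17 | 0.38 | 1.23 | 1.45 |

*Table 3: NLO electronic corrections to $d\sigma/d\vartheta_\mu d\omega$, in per cent, from Eqs. (19) and (20).*

The largest term is the running of $\alpha$ at the scale $Q^2$, which also affects the signal and nearly cancels in the ratio. The other two terms have opposite signs and sum to less than 0.3%. The leading correction in $\kappa/m$ follows from Eq. (21), with $P_{ee}\otimes D\to\frac{27}{8}\pi^2\kappa/m$. It would add about 0.05% to the first row.

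For two-track events on the elastic line, $\mathcal F^<(m)=16.5$ and $P_{ee}\otimes\mathcal F^<\simeq-8.6$. Eq. (22) gives
$$\frac{\partial\ln\mathcal F_2^<}{\partial\ln Q^2}\simeq-6\times10^{-4}.$$
This amounts to about $-0.3\%$ between $Q=32$ MeV and the elastic end point. For a background-to-signal ratio of $4\times10^{-4}$, the corresponding distortion is about 1 ppm.

## 4. Conclusions

We have calculated the NLO electronic corrections to the muon angle and energy distribution in $\mu X\to\mu Xe^+e^-$. For $\kappa\ll m_e\ll Q$ they are complete, for any nuclear form factor and with atomic screening. They amount to 1.2–1.5% at the points studied, mostly from a term shared with the signal. For $\kappa\gtrsim m_e$, and for two-track events with a soft lepton, we have determined the NLO dependence on $Q^2$.

We have also obtained the soft-lepton part of the two-track background in closed form. It is almost independent of the nuclear model and is larger than the estimate of [3]. This difference matters more for MUonE than the radiative corrections. It can be tested directly by comparing the generator with Eq. (8) for events with one lepton below 0.2 GeV.

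The calculation is not fully differential. It does not include radiation from the muon line, the $Q$-independent functions $D_1$ and $H$, or nuclear break-up. A selection based on both measured angles will require an exclusive NLO calculation, for which Eqs. (19)–(22) provide analytic benchmarks.
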